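# A SHORT PROOF OF THE TREE BASED EXPANSIONS FOR FEYNMAN–KAC PARTICLE MODELS

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of the two expansions in powers of $1/N$ obtained by Del Moral, Patras and Rubenthaler for Feynman–Kac systems of $N$ particles. The expansion of the unnormalized moments comes from sorting maps by their fibres. The expansion of the law of a block of particles then comes from Pascal's rule, a martingale bound and the Cauchy–Schwarz inequality. We recover the original coefficients without colored forests, Wick formulas or inverse powers of the particle normalizing constant. In particular, the potentials may vanish.

**0. Introduction.** A particle filter approximates a Markov chain weighted by potential functions. It maintains a population of $N$ individuals, which are alternately resampled according to their potentials and moved according to the chain. Resampling makes the individuals dependent and biases their law, and one would like to describe both effects at every order in $1/N$.

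Del Moral, Patras and Rubenthaler [7] gave such a description in two theorems. The $q$th moment of the unnormalized particle measure is a polynomial in $1/N$ whose coefficients are sums over forests ([7], Theorem 1.5). The law of $q$ particles has an expansion to all orders, with explicit coefficients ([7], Theorem 4.12). The second theorem is the harder one. Its proof passes through colored forests, a Wick theorem on path space, an expansion of the centered moments of the normalizing constant, and a rational remainder controlled by a lower bound on the potentials.

The method was carried over to continuous time in [8], and to systems with a frozen trajectory by Del Moral, Kohn and Patras [6]. As in [7], the cancellations needed there are found by exhibiting a line of descent that meets no other. The second moment is studied in [2], and first-order bounds for the normalized laws are given in [3].

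The present proof needs no analysis of lines of descent. Let $Z$ be the ratio of the particle normalizing constant to the true one. We insert $1=Z+(1-Z)$ repeatedly under the expectation defining the law of $q$ particles, until each term carries either $Z^q$ or a high power of $1-Z$. Terms of the first kind are polynomials in $1/N$, and terms of the second kind are small. The cancellations follow because a polynomial in $1/N$ which is $o(N^{-k})$ has no terms of degree at most $k$.

The ingredients are known. The iteration in time and the telescoping sum (3.4) come from [7]. The martingale decomposition in Lemma 3.1 is standard ([5], Chapter 7), and we estimate it as Hoeffding [9] and Azuma [1] do. Formula (3.2) is an integrated form of the Chaundy–Bullard identity [4], with the lattice path proof surveyed in [10]. Lemma 4.11 of [7] amounts to this identity divided by $Z^q$; leaving it undivided is what removes the lower bound on the potentials. For the first theorem our saving is modest, since one count replaces the calculus of restricted tensor products. The main saving is in the second.

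One clause of [7], Theorem 4.12, needs correction. The remainder estimate is printed there with an order of truncation growing like $N/2$, and in that form it is false. We prove the estimate at each fixed order, which is what the argument of [7] establishes. We also give a counterexample to the printed form and a valid estimate for growing orders.

Section 1 describes the models and states the theorems. Sections 2 and 3 contain the whole proof. Section 4 treats growing orders of truncation, and Section 5 lists some consequences.

*Notation.*

*Combinatorial quantities.* Put $[q]=\{1,\ldots,q\}$. The set of maps from $[q]$ to $[N]$ is $[N]^{[q]}$, and $|a|$ is the size of the image of a map $a$. For $p\ge1$, the Stirling numbers of the first kind are defined by

$$(N)_p:=N(N-1)\cdots(N-p+1)=\sum_l s(p,l)N^l,$$

so $s(p,l)=0$ unless $1\le l\le p$. Bold letters denote sequences, which are compared and subtracted termwise. We put $\|\mathbf p\|=p_0+\cdots+p_n$. The symbols $\mathbf p!$, $(\mathbf l)_{\mathbf p}$ and $s(\mathbf p,\mathbf l)$ denote products over the terms. The sequences $\mathbf q$ and $\mathbf 1$ are constant.

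*Measures and expansions.* Test functions are bounded and measurable, with uniform norm $\|F\|$, and $\|\mu\|_{\rm TV}=\sup_{\|F\|\le1}|\mu(F)|$. Kernels act on functions from the left and on measures from the right. A sequence of signed measures $\mu^N$ is *differentiable to all orders*, with derivatives $\partial^k\mu$, if for each fixed $K\ge1$,

$$\Big\|\mu^N-\sum_{0\le k<K}N^{-k}\partial^k\mu\Big\|_{\rm TV}=O(N^{-K}).$$

This implies differentiability of every order in the sense of [7], Definition 0.1, with the same derivatives.

**1. Feynman–Kac models.**

1.1. *Definitions.* Let $(E_t)_{t\ge0}$ be measurable spaces, $\eta_0$ a probability on $E_0$, $M_t$ a Markov kernel from $E_{t-1}$ to $E_t$, and $G_t$ a measurable function on $E_t$. Put

$$Q_t(x,dy)=G_{t-1}(x)M_t(x,dy),\qquad \gamma_t=\eta_0Q_1\cdots Q_t,\qquad \eta_t=\gamma_t/\gamma_t(1).$$

We assume only that, for all $t$,

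$$G_t\ge0,\qquad \|G_t\|<\infty,\qquad \gamma_t(1)>0.\tag{1.1}$$

This covers the setting of [7], where $\inf G_t>0$.

1.2. *The particle system.* Generation $t$ consists of particles $\xi_t^1,\ldots,\xi_t^N$ in $E_t$. Set

$$\eta_t^N=\frac1N\sum_{i=1}^N\delta_{\xi_t^i},\qquad \gamma_t^N=\Big(\prod_{0\le u<t}\eta_u^N(G_u)\Big)\eta_t^N.$$

Let $\mathcal G_t$ be the $\sigma$-field generated by generations $0,\ldots,t$, with $\mathcal G_{-1}$ trivial. Given $\mathcal G_{t-1}$, the $\xi_t^i$ are independent with common law $\pi_t$, where

$$\pi_0=\eta_0,\qquad \pi_t=\eta_{t-1}^NQ_t/\eta_{t-1}^N(G_{t-1}).$$

If the denominator vanishes, $\pi_t$ is some fixed probability on $E_t$. In all cases $\gamma_t^N(1)$ is $\mathcal G_{t-1}$-measurable and

$$\gamma_t^N(1)\,\pi_t=\gamma_{t-1}^NQ_t,\tag{1.2}$$

with the convention $\gamma_{-1}^NQ_0=\eta_0$. The measures to be expanded are

$$\mathbb Q_{n,q}^N=\mathbb E\big[(\gamma_n^N)^{\otimes q}\big]\qquad\text{and, for }N\ge q,\qquad \mathbb P_{n,q}^N=\operatorname{Law}(\xi_n^1,\ldots,\xi_n^q).$$

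1.3. *Expansion formulas.* For $a\in[q]^{[q]}$, put

$$D_aF(x^1,\ldots,x^q)=F(x^{a(1)},\ldots,x^{a(q)}),\qquad w^N(a)=\frac{(N)_{|a|}}{N^q\,(q)_{|a|}}.$$

For a sequence $\mathbf a=(a_0,\ldots,a_n)$ of such maps, put $|\mathbf a|=(|a_0|,\ldots,|a_n|)$ and

$$\Delta^{\mathbf a}=\eta_0^{\otimes q}D_{a_0}Q_1^{\otimes q}D_{a_1}\cdots Q_n^{\otimes q}D_{a_n}.$$

Permutations $\sigma_0,\ldots,\sigma_{n+1}$ of $[q]$ relabel $\mathbf a$ by $a_t\mapsto\sigma_ta_t\sigma_{t+1}^{-1}$. An orbit $\mathbf f$ of this action is called a *forest*, and $\#(\mathbf f)$ is its cardinality. The sequence $|\mathbf a|$ is constant on an orbit. We shall see that $\Delta^{\mathbf a}(F)$ is too, when $F$ is symmetric. Write $|\mathbf f|$ and $\Delta^{\mathbf f}(F)$ for these values, and $\mathcal F_{n,q}(\mathbf r)$ for the set of forests with $|\mathbf f|\ge\mathbf q-\mathbf r$.

THEOREM 1.1 (cf. [7], Theorem 1.5). *For all $n\ge0$ and $N,q\ge1$,*

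$$\mathbb Q_{n,q}^N=\sum_{\mathbf a}w^N(a_0)\cdots w^N(a_n)\,\Delta^{\mathbf a}=\gamma_n^{\otimes q}+\sum_{k=1}^{(q-1)(n+1)}\frac1{N^k}\,\partial^k\mathbb Q_{n,q},\tag{1.3}$$

*where, for symmetric $F$,*

$$\partial^k\mathbb Q_{n,q}(F)=\sum_{\substack{\mathbf 0\le\mathbf r\le\mathbf q-\mathbf 1\\ \|\mathbf r\|=k}}\ \sum_{\mathbf f\in\mathcal F_{n,q}(\mathbf r)}\frac{s(|\mathbf f|,\mathbf q-\mathbf r)\,\#(\mathbf f)}{(\mathbf q)_{|\mathbf f|}}\,\Delta^{\mathbf f}(F).\tag{1.4}$$

The second theorem involves joint moments at several times. For $\mathbf p\in\mathbb N^{n+1}$, put

$$\overline{\mathbb Q}^N_{n,\mathbf p}=\mathbb E\big[(\gamma_0^N)^{\otimes p_0}\otimes\cdots\otimes(\gamma_n^N)^{\otimes p_n}\big],\qquad \mathbf p+q=(p_0,\ldots,p_{n-1},p_n+q).$$

The measures $\overline{\mathbb Q}^N_{n,\mathbf p+q}$ are also polynomials in $1/N$, with coefficients given by (2.2) below. For $F$ on $E_{n+1}^q$, put

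$$\overline G_t=\frac{\eta_t(G_t)-G_t}{\gamma_t(G_t)},\qquad \overline F=\frac{F-\eta_{n+1}^{\otimes q}(F)}{\gamma_{n+1}(1)^q},$$

$$H_{\mathbf p}F=\overline G_0^{\otimes p_0}\otimes\cdots\otimes\overline G_n^{\otimes p_n}\otimes Q_{n+1}^{\otimes q}\overline F.$$

The operator $\overline{\mathbf Q}_n^{(\mathbf p+q)}$ of [7] is $H_{\mathbf p}$ followed by symmetrization in the variables of time $n$. This symmetrization does not change integrals against $\overline{\mathbb Q}^N_{n,\mathbf p+q}$.

THEOREM 1.2 (cf. [7], Theorem 4.12). *For all $n\ge0$ and $q\ge1$, the sequence $(\mathbb P_{n+1,q}^N)_{N\ge q}$ is differentiable to all orders. We have $\partial^0\mathbb P_{n+1,q}=\eta_{n+1}^{\otimes q}$ and, for $k\ge1$,*

$$\partial^k\mathbb P_{n+1,q}=\sum_{\mathbf p\in\mathbb N^{n+1},\ \|\mathbf p\|<2k}\frac{(q-1+\|\mathbf p\|)!}{(q-1)!\,\mathbf p!}\ \partial^k\overline{\mathbb Q}_{n,\mathbf p+q}\,H_{\mathbf p}.\tag{1.5}$$

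**2. Unnormalized particle measures.**

2.1. *One generation.* Put $L_q^N=\sum_{a\in[q]^{[q]}}w^N(a)D_a$.

LEMMA 2.1. *For $t\ge0$,*

$$\mathbb E\big[(\gamma_t^N)^{\otimes q}\,\big|\,\mathcal G_{t-1}\big]=(\gamma_{t-1}^NQ_t)^{\otimes q}L_q^N.$$

PROOF. The measure $(\eta_t^N)^{\otimes q}$ is the average, over $b\in[N]^{[q]}$, of the point masses at $(\xi_t^{b(1)},\ldots,\xi_t^{b(q)})$. The conditional law of this vector is $\pi_t^{\otimes q}D_a$, for any $a\in[q]^{[q]}$ having the same fibres as $b$. A partition of $[q]$ into $p$ blocks is the partition into fibres of $(N)_p$ maps $b$, and of $(q)_p$ maps $a$. Hence the conditional mean of $(\eta_t^N)^{\otimes q}$ is $\pi_t^{\otimes q}L_q^N$. Multiply by $\gamma_t^N(1)^q$ and use (1.2). $\square$

2.2. *The forest expansion.*

PROOF OF THEOREM 1.1. Taking expectations in the lemma and iterating gives

$$\mathbb Q_{n,q}^N=\eta_0^{\otimes q}L_q^N\,Q_1^{\otimes q}L_q^N\cdots Q_n^{\otimes q}L_q^N,$$

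which is the first equality in (1.3). By the definition of the Stirling numbers,

$$w^N(a_0)\cdots w^N(a_n)=\sum_{\mathbf 0\le\mathbf r\le\mathbf q-\mathbf 1}\frac{s(|\mathbf a|,\mathbf q-\mathbf r)}{(\mathbf q)_{|\mathbf a|}}\,N^{-\|\mathbf r\|},$$

and the term $\mathbf r$ vanishes unless $|\mathbf a|\ge\mathbf q-\mathbf r$.

We have $D_aD_b=D_{ab}$. For a permutation $\sigma$, the operator $D_\sigma$ commutes with $Q_t^{\otimes q}$ and fixes $\eta_0^{\otimes q}$. The constant term is an average over sequences of permutations, so it equals $\gamma_n^{\otimes q}$. Relabeling turns $\Delta^{\mathbf a}$ into $\Delta^{\mathbf a}D_{\sigma_{n+1}^{-1}}$, so it preserves $\Delta^{\mathbf a}(F)$ for symmetric $F$. Collecting the terms of each orbit gives (1.4). $\square$

2.3. *Several times.* Let $\mathbf p\in\mathbb N^{n+1}$ with $p_n\ge1$, and put $d_t=p_t+\cdots+p_n$. Let $T_t$ be the kernel which applies $Q_t^{\otimes d_t}L^N_{d_t}$ to the last $d_t$ coordinates and keeps the others fixed.

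Conditioning on $\mathcal G_{n-1}$ affects only the last factor in the definition of $\overline{\mathbb Q}^N_{n,\mathbf p}$. Lemma 2.1 and induction on $n$ therefore give

$$\overline{\mathbb Q}^N_{n,\mathbf p}=\overline{\mathbb Q}^N_{n-1,(p_0,\ldots,p_{n-2},\,p_{n-1}+p_n)}T_n=\eta_0^{\otimes d_0}L^N_{d_0}T_1\cdots T_n.\tag{2.1}$$

This is a polynomial in $1/N$. Expanding the weights as before, we find

$$\partial^k\overline{\mathbb Q}_{n,\mathbf p}=\sum_{\mathbf r\ge\mathbf 0,\ \|\mathbf r\|=k}\ \sum_{\mathbf a}\frac{s(|\mathbf a|,\mathbf d-\mathbf r)}{(\mathbf d)_{|\mathbf a|}}\,\Delta_{\mathbf p}^{\mathbf a}.\tag{2.2}$$

Here $a_t$ ranges over $[d_t]^{[d_t]}$, and $\Delta^{\mathbf a}_{\mathbf p}$ is the last expression in (2.1) with each $L^N_{d_t}$ replaced by $D_{a_t}$.

**3. Propagation of chaos expansions.** Fix $n$ and $q$, and put

$$Z=\frac{\gamma_{n+1}^N(1)}{\gamma_{n+1}(1)},\qquad U=1-Z,\qquad g=\frac{\|G_0\|\cdots\|G_n\|}{\gamma_{n+1}(1)},\qquad v=(n+1)g^2.$$

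The variable $Z$ is $\mathcal G_n$-measurable, and $0\le Z\le g$.

3.1. *A moment bound.*

LEMMA 3.1. *For $m\ge1$, we have $\mathbb E|U|^m\le2(mv/N)^{m/2}$.*

PROOF. For $0\le t\le n$, let $h_t=Q_{t+1}\cdots Q_{n+1}(1)/\gamma_{n+1}(1)$. Then $Z=\gamma_n^N(h_n)$ and $\eta_0(h_0)=1$. By (1.2),

$$Z-1=\sum_{t=0}^n(\gamma_t^N-\gamma_{t-1}^NQ_t)(h_t)=\frac1N\sum_{t=0}^n\sum_{i=1}^NY_t^i,\qquad Y_t^i=\gamma_t^N(1)\big(h_t(\xi_t^i)-\pi_t(h_t)\big).$$

Given $\mathcal G_{t-1}$, the $Y_t^i$ are independent and centered. They satisfy $|Y_t^i|\le g$, because $0\le\gamma_t^N(1)h_t\le g$. By convexity, for real $\lambda$,

$$\mathbb E[e^{\lambda Y_t^i/N}\mid\mathcal G_{t-1}]\le\cosh(\lambda g/N)\le e^{\lambda^2g^2/(2N^2)}.$$

Successive conditioning gives $\mathbb Ee^{\lambda U}\le e^{\lambda^2v/(2N)}$. Conclude with the inequality $|U|^m\le(m/(e\lambda))^m(e^{\lambda U}+e^{-\lambda U})$, taking $\lambda=\sqrt{mN/v}$. $\square$

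3.2. *Pascal's rule.*

PROOF OF THEOREM 1.2. For $j,l\ge0$, define a signed measure by

$$\Theta_{j,l}(F)=\mathbb E\Big[Z^jU^l\big(F(\xi_{n+1}^1,\ldots,\xi_{n+1}^q)-\eta_{n+1}^{\otimes q}(F)\big)\Big].$$

Since $Z+U=1$,

$$\Theta_{j,l}=\Theta_{j+1,l}+\Theta_{j,l+1}.\tag{3.1}$$

Fix $K\ge1$. Starting from $\Theta_{0,0}$, apply (3.1) to each term until $j=q$ or $l=2K$. A lattice path stopped at $(q,l)$ comes from $(q-1,l)$, and one stopped at $(j,2K)$ comes from $(j,2K-1)$. Counting these paths gives

$$\mathbb P_{n+1,q}^N-\eta_{n+1}^{\otimes q}=\sum_{l<2K}\binom{q-1+l}{l}\Theta_{q,l}+\sum_{j<q}\binom{2K-1+j}{j}\Theta_{j,2K}.\tag{3.2}$$

*The second sum is $O(N^{-K})$.* Indeed, $\|\Theta_{j,2K}\|_{\rm TV}\le2g^j\,\mathbb EU^{2K}$, and Lemma 3.1 applies.

*The first sum is a polynomial in $1/N$.* Conditioning on $\mathcal G_n$ and using (1.2), we get

$$\Theta_{q,l}(F)=\mathbb E[U^lW],\qquad W=(\gamma_n^N)^{\otimes q}\big(Q_{n+1}^{\otimes q}\overline F\big).\tag{3.3}$$

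Moreover,

$$U=\sum_{t=0}^n\Big(\frac{\gamma_t^N(1)}{\gamma_t(1)}-\frac{\gamma_{t+1}^N(1)}{\gamma_{t+1}(1)}\Big)=\sum_{t=0}^n\gamma_t^N(\overline G_t).\tag{3.4}$$

The multinomial theorem gives

$$\Theta_{q,l}=\sum_{\|\mathbf p\|=l}\frac{l!}{\mathbf p!}\ \overline{\mathbb Q}^N_{n,\mathbf p+q}H_{\mathbf p},\tag{3.5}$$

which is a polynomial in $1/N$ by (2.1).

*Only indices $l<2k$ contribute to the coefficient of $N^{-k}$.* Theorem 1.1, applied with $2q$ in place of $q$, shows that $\mathbb EW^2\to\gamma_{n+1}^{\otimes q}(\overline F)^2=0$. By (3.3) and Lemma 3.1,

$$|\Theta_{q,l}(F)|\le(\mathbb EU^{2l})^{1/2}(\mathbb EW^2)^{1/2}=o(N^{-l/2}).$$

The polynomial $\Theta_{q,l}(F)$ therefore has no term of degree $k\le l/2$.

Now substitute (3.5) in (3.2). The first sum has no constant term, and for $1\le k<K$ its coefficient of $N^{-k}$ is the right-hand side of (1.5). Its finitely many other terms are $O(N^{-K})$ in total variation. Since $K$ is arbitrary, the theorem is proved. $\square$

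**4. Growing orders of truncation.** This section is not needed for Theorems 1.1 and 1.2. Write

$$\mathbb R_K^N=\mathbb P_{n+1,q}^N-\sum_{0\le k<K}N^{-k}\partial^k\mathbb P_{n+1,q}.$$

The last clause of [7], Theorem 4.12, read literally, says that $N^{(N-q+1)/2}\|\mathbb R_K^N\|_{\rm TV}$ is bounded in $N$ when $K=\lfloor(N-q)/2\rfloor$. The constants in the fixed-order estimates depend on the order, so this does not follow from them.

4.1. *A counterexample.* We use Landau's theorem ([11], Chapter VIII) in the following form. There is a constant $L$ such that, if $\phi$ is holomorphic on $|y|<\rho$, omits the values $0$ and $1$, and has $\phi(0)=1/2$, then $\rho|\phi'(0)|\le L$.

PROPOSITION 4.1. *For $n=0$ and $q=1$, there is a two-state model with strictly positive potential for which $\|\mathbb R^N_{\lfloor(N-1)/2\rfloor}\|_{\rm TV}$ is unbounded.*

PROOF. For $A>1$, take $E_0=E_1=\{1,A\}$, $G_0(x)=x$, $M_1$ the identity, and $\eta_0(\{A\})=1/(A+1)$. Put $\psi(u)=(Ae^{-u}+e^{-Au})/(A+1)$. Use $1/S=\int_0^\infty e^{-uS}du$ with $S=\sum_i\xi_0^i$, and then substitute $y=-\log\psi(u)$. This gives

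$$\mathbb P_{1,1}^N(\{A\})=N\int_0^\infty\frac{Ae^{-Au}}{A+1}\,\psi(u)^{N-1}du=N\int_0^\infty e^{-Ny}\phi(y)\,dy,$$

where $\phi(y)=1/(1+e^{(A-1)u(y)})$. This function is bounded on $[0,\infty)$ and analytic near $0$. Taylor's formula under the integral shows that $c_k:=\partial^k\mathbb P_{1,1}(\{A\})=\phi^{(k)}(0)$.

Since $du/dy=1-\phi+\phi/A$, we have

$$\phi'=-(A-1)\,\phi\,(1-\phi)(1-\phi+\phi/A),\qquad \phi(0)=1/2.$$

The Taylor series of $\phi$ solves this equation on its disc of convergence, of radius $\rho$ say. By uniqueness of solutions, it omits the equilibria $0$ and $1$ there. As $|\phi'(0)|\ge(A-1)/8$, Landau's theorem gives $\rho\le8L/(A-1)$. Put $\alpha_k=|c_k|^{1/k}$, and fix $A$ so large that

$$\limsup_k\alpha_k/k=1/(e\rho)>7.$$

For each $j$ with $\alpha_j\ge7j$, choose an index $J$ maximizing $\alpha$ on $[j]$. This yields arbitrarily large $J$ with $\alpha_J=\max_{k\le J}\alpha_k\ge7J$. Take such a $J\ge9$ and $N=2J+3$. Then $\lfloor(N-1)/2\rfloor=J+1$ and $x:=\alpha_J/N\ge3$, so

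$$\Big|\sum_{k=1}^Jc_kN^{-k}\Big|\ge x^J-\sum_{k=1}^{J-1}x^k\ge\frac{3^J}2.$$

Since $|\mathbb P_{1,1}^N(\{A\})-c_0|\le1$, the remainder is unbounded. $\square$

4.2. *An estimate uniform in the order.*

PROPOSITION 4.2. *There is a constant $C$, depending only on the model, $n$ and $q$, such that*

$$\|\mathbb R_K^N\|_{\rm TV}\le(CK/N)^K\qquad\text{for all }K\ge1,\ N\ge2(q+2K).$$

*In particular, for small $c>0$, truncation at $K=\lfloor cN\rfloor$ leaves an exponentially small error.*

PROOF. Put $R=q+2K$, and replace $1/N$ by a complex variable $x$ with $|x|\le1/R$. For $d\le R$ and $a\in[d]^{[d]}$, the weight $w^N(a)$ becomes

$$\frac{x^{d-|a|}}{(d)_{|a|}}\prod_{i<|a|}(1-ix).$$

Its modulus is at most $2^d/d!$, since $d!\le(d)_{|a|}d^{d-|a|}$. These moduli sum over $a$ to at most $(2e)^R$. By (2.1), for $\|\mathbf p\|<2K$ the polynomial $\overline{\mathbb Q}_{n,\mathbf p+q}$ thus has norm at most $\prod_{t\le n}(2e\max(1,\|G_t\|))^R$ on the disc.

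The multinomial coefficients in (3.5) sum to $(n+1)^l$. The binomial coefficients in either sum of (3.2) add up to at most $2^R$. The norm of $H_{\mathbf p}$ is at most exponential in $K$. Hence the first sum of (3.2) has norm at most $C_1^K$ on the disc, with $C_1$ independent of $K$.

By Cauchy's inequality, its coefficient of $x^k$ has norm at most $C_1^KR^k$. At $x=1/N$, the terms of degree at least $K$ therefore contribute at most $2C_1^K(R/N)^K$. By Lemma 3.1 and $g\ge1$, the second sum of (3.2) contributes at most $2^{R+2}g^q(2Kv/N)^K$. Since $R\le(q+2)K$, the result follows. $\square$

**5. Consequences.**

- *Hard obstacles.* Under (1.1) the potentials may be indicator functions. The coefficients in (1.5) do not depend on how the population is restarted after extinction.

- *A formula involving one time only.* In (3.3), write $U=1-\gamma_n^N(h_n)$ with $h_n=G_n/\gamma_n(G_n)$, and use the binomial theorem in place of (3.4). For $k\ge1$ this gives

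$$\partial^k\mathbb P_{n+1,q}(F)=\sum_{0\le j\le l<2k}(-1)^j\binom{q-1+l}{l}\binom lj\,\partial^k\mathbb Q_{n,q+j}\big(h_n^{\otimes j}\otimes Q_{n+1}^{\otimes q}\overline F\big).$$

  Thus Section 2.3 serves only to put the coefficients in the form used in [7]. To our recollection, a reduction of this kind to higher moments at a single time already appears in [6], and we claim no novelty for it.

- *The multiplicities $\#(\mathbf f)$.* Represent $\mathbf a\in\mathbf f$ by the graph on $\{0,\ldots,n+1\}\times[q]$ in which $(t+1,i)$ has parent $(t,a_t(i))$. Attach the vertices of level $0$ to an extra root. The stabilizer of $\mathbf a$ is the automorphism group of this rooted tree, whose order is given by a classical count. Let $m_{x,T}$ be the number of children of a vertex $x$ whose subtree has isomorphism type $T$. An automorphism is built from the root by choosing, at each vertex, a type-preserving bijection from its children to those of its image. Hence

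$$\#(\mathbf f)=\frac{(q!)^{n+2}}{\prod_x\prod_Tm_{x,T}!},$$

  in agreement with [7], Theorem 3.8.
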